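# Permanent multi-clustered chimeras in finite rings of nonlocally coupled semiconductor lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of identical class B semiconductor lasers with nonlocal coupling is analyzed. Chimera states with several incoherent domains, or heads, have been seen in simulations of this system, which cannot distinguish them from long transients. We prove that, for a large ratio of carrier to photon lifetime, all sufficiently large finite rings support multi-clustered chimeras that never collapse. The heads occupy a small fraction of the ring that does not depend on its size. For almost every initial condition in an open set, the time-averaged order parameter is small on every macroscopic part of every head. The conditions on the coupling strength, phase and range are explicit. Any number of heads is possible near the coupling phase $C_p=\frac12\operatorname{arccot}a$, where $a$ is the linewidth enhancement factor.

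## I. Introduction

Semiconductor laser arrays are a standard setting for the study of synchronization. Their slow carriers and strong amplitude-phase coupling make them multistable. A single injected laser can either lock to the injected field or beat against it [1,2], and two closely coupled lasers already have stable symmetry-broken states [3].

Larger networks can form chimera states, in which coherent and incoherent domains coexist [4]. Böhm *et al.* found them numerically in globally coupled lasers and related them to multistability [5]. They also occur in detuned arrays with nearest-neighbor coupling [6]. The work closest to ours is that of Shena, Hizanidis, Hövel and Tsironis [7], who simulated 200 nonlocally coupled lasers. They observed chimeras with one, two, six and nine heads near the border of the synchronized region, with more heads at shorter coupling range. Whether such states last is a real question, because the classical chimeras of finite phase-oscillator rings are chaotic transients [8]. Persistence has been observed for modified couplings [9] and proved for weak chimeras, which are defined through frequencies [10,11]. The theory of extended incoherent domains mainly concerns the continuum limit [12]. We know of no proof that a finite laser ring has permanent chimeras.

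Here we give such a proof for the equations of Ref. [7]. It has to show both that the heads never lock to the rest of the ring and that they do not synchronize internally. For the first point we use bistability induced by the mean field, an idea from Refs. [5,13]. For the second we show that coherence within a head would expand volume on a torus of phases, which cannot continue indefinitely. Volume arguments of this kind underlie the positivity of entropy production [14] and have been applied to the Winfree model [15]. The control of the torus follows invariant-manifold theory [16]. What is new is the repulsive interaction that the locked lasers mediate inside the heads, together with estimates that are uniform in time and in the number of lasers.

## II. The model

The fields $\mathcal E_j$ and inversions $N_j$ of $M$ lasers, each coupled to $R$ neighbors on either side, obey [7]

$$
\dot{\mathcal E}_j=\alpha N_j\mathcal E_j+\kappa(K\mathcal E)_j,\qquad \dot N_j=\varepsilon G(\mathcal E_j,N_j),\tag{1}
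$$

$$
(K\mathcal E)_j=\frac1L\sum_{l=j-R}^{j+R}\mathcal E_l,\qquad G(\mathcal E,N)=p-N-(1+2N)|\mathcal E|^2 .
$$

Indices are taken modulo $M$, and $3\le L=2R+1\le M$. Here $\alpha=1+ia$ with $a>0$, the excess pump is $p>0$, and $T=1/\varepsilon$ is the lifetime ratio. The coupling strength $k$ and phase $C_p$ enter through $\kappa=k_Re^{-i\theta}$, where $k_R=kL/(2R)$ and $\theta=2C_p$. We take $0\le\theta<\pi/2$ and $0<k_R\cos\theta<1/2$.

The in-phase state is $\mathcal E_j=\sqrt I e^{-i\nu t}$, $N_j=N_0$, with

$$
N_0=-k_R\cos\theta,\qquad I=\frac{p-N_0}{1+2N_0},\qquad \nu=k_R(a\cos\theta+\sin\theta).
$$

In the corotating frame each laser receives the field $F=\kappa\sqrt I$. A laser that fails to lock to $F$ emits approximately $A+\rho e^{i\varphi}$ with $\dot\varphi\approx\nu$, where

$$
A=iF/\nu,\qquad \rho^2=p-|A|^2 .
$$

Throughout we assume

$$
\beta:=\cos\theta-a\sin\theta\ge0,\qquad |A|^2<p,\qquad 2a|A|^2<(1+2p)\nu .\tag{2}
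$$

The first inequality makes the in-phase state stable. The other two give existence and stability of the unlocked state.

## III. Measures for synchronization

Let $\Phi=\arg\sum_j\mathcal E_j$ be the phase of the total field. Every unlocked laser carries the forced component $A$, so we subtract it before measuring coherence. For an arc $J$ of consecutive lasers, put

$$
b_j=\frac{\mathcal E_je^{-i\Phi}-A}{\rho},\qquad Z_J=\Big|\frac1{|J|}\sum_{j\in J}b_j\Big| .
$$

In a head $|b_j|$ will be close to one, so $Z_J$ is the local Kuramoto order parameter of the free oscillations. A measure of both amplitude and phase synchronization that needs no subtraction is

$$
\Gamma_J=\frac{|\sum_{J}\mathcal E_j|^2}{|J|\sum_{J}|\mathcal E_j|^2}.
$$

It equals one exactly when all fields in $J$ coincide. Temporal means are taken over infinite time:

$$
\langle y\rangle=\limsup_{t\to\infty}\frac1t\int_0^ty\,dt' .
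$$

Constants $c$, $C$, $T_0$ and those implied by $O(\cdot)$ may depend on $a,p,k_R,\theta$ and on the numbers $\Lambda,d$ below. They never depend on $T$, $M$, $R$, the pattern, its size $\delta$, or time. They are uniform on compact sets of admissible parameters.

## IV. Collective dynamics

We begin with the coexistence of locked and unlocked lasers.

**Theorem 1.** *Assume (2) and fix $\Lambda\ge1$. There are $c,T_0>0$ with the following property. Let $T\ge T_0$, $0<\delta\le cT^{-3/2}$ and $M\le\Lambda L$, and let $S$ be any nonempty set of at most $\delta M$ lasers. Then there is an open set $\mathcal U$ of initial conditions whose solutions satisfy, for all $t\ge0$,*

$$
\mathcal E_je^{-i\Phi}=\sqrt I+O(\delta),\qquad N_j=N_0+O(\delta)\qquad(j\notin S),
$$

$$
|b_j|=1+O(T^{-1/2}),\qquad \arg b_j=\nu t+O(1+t/T)\qquad(j\in S).
$$

*The set $\mathcal U$ contains a neighborhood of a torus on which the phases of the lasers in $S$ are arbitrary. Its radius in the maximum norm is independent of $M$ and $R$.*

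For $a=2.5$, $p=0.23$, $k_R=0.21$ and $C_p=0$, conditions (2) hold. Taking $|S|=2$ gives, in large rings, permanent localized oscillations of the type reported at these values in Ref. [7].

Theorem 1 still allows the lasers in $S$ to synchronize with each other. To exclude this, let $S$ be a union of arcs $S_1,\dots,S_m$, the heads. We call the heads *$d$-separated* if there are sites $c_h\in S_h$ such that the $3m$ points $c_h$ and $c_h\pm L/2$ are at least $dL$ apart on the ring. Define

$$
\eta=\frac{e^{-i\theta}}{\alpha\cos\theta},\qquad
g(\lambda)=-\operatorname{Re}\frac{\bar\alpha e^{-i\theta}\eta}{1-\eta\lambda},\qquad
g_{\min}=\min_{|\lambda|\le1}g(\lambda).
$$

Since $\eta=\kappa/(\kappa+i\nu)$, the denominator does not vanish for real $\lambda$.

**Theorem 2.** *In Theorem 1 let $S$ consist of $d$-separated heads, where $d>0$ is fixed and*

$$
\beta<d\,g_{\min}.\tag{3}
$$

*If $c$ is small enough and $T_0$ large enough, then for Lebesgue-almost every initial condition in $\mathcal U$,*

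$$
\Big\langle\max_h\Big(\frac{|S_h|}{\delta M}Z_{S_h}\Big)^2\Big\rangle\le C\Big(\frac1{T^2}+\frac1{\delta M}\Big),\tag{4}
$$

$$
\Big\langle\max_J\Big(\frac{|J|}{\delta M}Z_J\Big)^3\Big\rangle\le C\Big(\frac1{\delta T^2}+\frac1{\delta^2M}\Big),\tag{5}
$$

*where $J$ runs over all arcs contained in a head.*

The proofs are in the appendices. The term $1/(\delta M)$ in (4) has the size expected for independent random phases. For $\delta=cT^{-3/2}$ the right side of (5) is $O(T^{-1/2}+T^3/M)$. When this is small, (5) also excludes heads that are smooth waves or consist of a few synchronized blocks.

The two kinds of domain have different degrees of coherence. Substituting Theorem 1 into the definition of $\Gamma_J$ gives

$$
\Gamma_J=1-O(\delta^2)\ \text{ outside the heads},\qquad
\Gamma_J=\frac{|A|^2}{p}+O(Z_J+T^{-1/2})\ \text{ inside}.
$$

The mechanism can be read from Appendix D. The unlocked lasers interact through the matrix

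$$
W(K)=\bar\alpha\kappa K(1-\eta K)^{-1},\qquad \operatorname{Re}W(\lambda)=k_R\big[\beta\lambda-g(\lambda)\lambda^2\big].\tag{6}
$$

The first term is the direct coupling. The second is mediated by the locked lasers, whose inversion is negative and which therefore absorb coherent light from the heads. Under (3) this repulsive term dominates.

We now count heads.

**Corollary.** *Let (2) hold with $k$ in place of $k_R$, and let $M,R\to\infty$ with $M/L\to\Lambda_0>1$. Suppose that*

$$
\beta<g_{\min}\min\Big\{\frac12,\ \Lambda_0-1,\ \frac{\Lambda_0}{12m}\Big\}.\tag{7}
$$

*Fix $0<\epsilon_0<1$. For every sufficiently large $T$, all sufficiently large rings have permanent chimeras with exactly $m$ heads, each of $\lfloor cT^{-3/2}M/m\rfloor$ lasers. For almost every initial condition in $\mathcal U$ one has $\langle\max_JZ_J\rangle<\epsilon_0$, where $J$ runs over the arcs that make up at least a fraction $\epsilon_0$ of a head.*

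*Proof.* Take $d$ slightly below the minimum in (7), so that (3) holds. The three points belonging to one head are then $dL$ apart. Choose the sites $c_h$ one at a time. Each earlier site excludes only those within $dL$ of the five points $c_h$, $c_h\pm L/2$ and $c_h\pm L$. These are at most $5(2dL+1)\le M/m$ sites, so $m$ choices are possible. Now apply (5) with $\delta=cT^{-3/2}$. ∎

At $C_p=\frac12\operatorname{arccot}a$ we have $\beta=0$, $\eta=-i/a$ and $g_{\min}=\cos\theta>0$. Hence (7) holds for every $m$, and for each $m$ it continues to hold on an interval of smaller coupling phases. For small $\beta>0$, it admits every

$$
m<\frac{g_{\min}}{12\beta}\,\Lambda_0,\qquad \Lambda_0\simeq\frac{M}{2R+1}.
$$

The guaranteed number of heads thus grows as the range decreases, which is the trend seen in Ref. [7].

For $a=2.5$ and $p=0.23$, the distinguished phase is $C_p\approx0.0606\pi$, and there (2) holds for $0.055\le k_R\le0.357$. The two-headed chimera of Ref. [7] was found at $C_p=0.06\pi$, $k=0.15$ and $M/L=200/129$. For these values, with $k_R\to k$,

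$$
\nu\approx0.404,\qquad |A|^2\approx0.071,\qquad \beta\approx0.0095,\qquad g_{\min}>0.92 .
$$

Condition (2) is satisfied, and (7) holds for all $m\le12$. The coherence $\Gamma_J$ drops from one outside the heads to about $0.31$ inside them.

## V. Conclusions

Finite rings of identical, nonlocally coupled semiconductor lasers have multi-clustered chimeras of infinite lifetime. They arise from an open set of initial conditions, up to a null set, and can have any number of heads. The coherent lasers both sustain the unlocked state and keep the heads incoherent.

The result is asymptotic. We have not computed $c$ and $T_0$, the heads are narrow, and (5) is informative only for very large rings. The particular runs of Ref. [7] with $M=200$ are therefore not covered, nor are its states with $\beta<0$. The bounds concern coarse-grained order, so they do not distinguish random phases from rapidly alternating ones, and they do not decide whether the heads are chaotic. Wide heads and moving heads remain open problems.

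## Appendix A: One unlocked laser

We write $O(v^n)$ for a smooth function of $(\varphi,v)$ that vanishes to order $n$ at $v=0$ and whose derivatives are bounded uniformly in $\varepsilon$. Likewise $O(1)f$ is real-linear in $f$, with coefficients whose derivatives are so bounded. The letter $\gamma$ denotes a small positive constant.

**Lemma 1.** *Let $(F,\nu)$ vary near the values of Sec. II, with $A,\rho$ defined accordingly. For small $\varepsilon>0$ and $f=0$, the system*

$$
\dot X=(\alpha N+i\nu)X+F+f,\qquad \dot N=\varepsilon G(X,N)\tag{A1}
$$

*has a periodic orbit $X^c(\varphi)=A+\rho e^{i\varphi}+O(\varepsilon)$, $N^c(\varphi)=O(\varepsilon)$, with $\dot\varphi=\Omega=\nu+O(\varepsilon)$. It is smooth in $(\varphi,F,\nu,\varepsilon)$ up to $\varepsilon=0$. There are coordinates $(\varphi,v)$, with $v$ in a fixed disk of $\mathbb R^2$, such that $X=X^c(\varphi)+O(v)$, $N=N^c(\varphi)+\sqrt\varepsilon\,O(v)$ and*

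$$
\dot\varphi=\Omega+\varepsilon O(v^2)+P(\varphi,v)f,\qquad
\dot v=Bv+\sqrt\varepsilon\,O(v^2)+O(1)f .\tag{A2}
$$

*Here $B$ is constant, $v\cdot Bv\le-\gamma\varepsilon|v|^2$, $P=O(1)$, and*

$$
P(\varphi,0)f=\rho^{-1}\operatorname{Im}(\bar\alpha fe^{-i\varphi})+\varepsilon O(1)f .\tag{A3}
$$

*Proof.* Let $\mathcal A(N)=-F/(\alpha N+i\nu)$, so that $\mathcal A(0)=A$ and $\mathcal A'(0)=i\alpha A/\nu$. Put $X=\mathcal A(N)+\rho e^{x+i\psi}$ and $\chi=\psi-ax$. Then, exactly,

$$
\dot x=N+\operatorname{Re}\Xi,\qquad \dot\chi=\nu+\operatorname{Im}(\bar\alpha\Xi),\qquad
\Xi=\rho^{-1}(f-\varepsilon\mathcal A'G)e^{-x-i\psi}.\tag{A4}
$$

*Existence.* For $f=0$, the return map of the section $\chi=0$ is

$$
(x,N)\mapsto\big(x+\tau N+O(\varepsilon),\ N+\varepsilon\tau[G_{\rm av}(x,N)+O(\varepsilon)]\big),
$$

where $\tau=2\pi/\nu$ and $G_{\rm av}(x,0)=\rho^2(1-e^{2x})$. Divide the second fixed-point equation by $\varepsilon$. The implicit function theorem then gives a cycle $(x^c(\chi),N^c(\chi))=O(\varepsilon)$.

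*Stability.* On the cycle, $G=-2\rho\operatorname{Re}(\bar Ae^{i\psi})+O(\varepsilon)$. Since $\dot x$ has zero mean, the mean of $N$ is $\varepsilon a|A|^2/\nu+O(\varepsilon^2)$. The divergence $2N-\varepsilon(1+2|X|^2)$ of (A1) therefore has mean

$$
\varepsilon\big(2a|A|^2/\nu-1-2p\big)+O(\varepsilon^2)\le-2\gamma\varepsilon .\tag{A5}
$$

*Phase coordinate.* Let $\varphi_1=\chi+O(\varepsilon)$ be the function of $\chi$ that rotates uniformly on the cycle. Put $y=(x-x^c(\chi),N-N^c(\chi))$. For $f=0$,

$$
\dot\varphi_1=\Omega+\varepsilon G_0,\qquad \dot y_1=y_2+\varepsilon G_1,\qquad \dot y_2=\varepsilon G_2,
$$

with smooth $G_i(\varphi_1,y)$ that vanish at $y=0$. Let $G_{in}=\partial G_i/\partial y_n$ at $y=0$. The mean of $G_{21}$ is $-2\rho^2+O(\varepsilon)$.

Set $\varphi=\varphi_1+\varepsilon\ell_1(\varphi_1)y_1+\ell_2(\varphi_1)y_2$. The terms of $\dot\varphi$ linear in $y$ cancel if

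$$
\Omega\ell_1'=-G_{01}-\varepsilon\ell_1G_{11}-\ell_2G_{21},\qquad
\Omega\ell_2'=-\varepsilon\big[G_{02}+\ell_1(1+\varepsilon G_{12})+\ell_2G_{22}\big].
$$

Consider the two periodicity conditions, the second divided by $\varepsilon$. At $\varepsilon=0$ the first fixes the constant $\ell_2$, and the second fixes the mean of $\ell_1$. This linear system is nonsingular, so uniformly bounded periodic $\ell_1,\ell_2$ exist for small $\varepsilon$. The remaining terms of $\dot\varphi-\Omega$ are $\varepsilon O(y^2)$. Because $f$ enters $\dot y_2$ with a coefficient $O(\varepsilon)$, Eq. (A4) gives (A3).

*Transverse coordinates.* In the variables $(y_1,y_2/\sqrt\varepsilon)$, the linear and nonlinear terms both carry a factor $\sqrt\varepsilon$. The periodic Floquet transformation is thus $1+O(\sqrt\varepsilon)$, and the constant Floquet matrix is

$$
\sqrt\varepsilon\left[\begin{pmatrix}0&1\\-2\rho^2&0\end{pmatrix}+O(\sqrt\varepsilon)\right].
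$$

Its eigenvalues are complex conjugate, with real part equal to half of the mean divergence (A5). A matrix that is uniformly bounded together with its inverse brings it to real normal form $B$. These two transformations define $v$ and give (A2). ∎

## Appendix B: The locked background

**Rotating frame.** Write $\mathcal E_j=e^{i\Theta}V_j$ for $j\notin S$ and $\mathcal E_j=e^{i\Theta}X_j$ for $j\in S$. At each site of $S$ we add an auxiliary locked laser $V_j$, which receives the local field but does not contribute to it. With $\mathsf N_j$ the inversion of $V_j$, we have for all $j$

$$
\dot V_j=(\alpha\mathsf N_j-i\dot\Theta)V_j+\mathcal F_j,\qquad
\dot{\mathsf N}_j=\varepsilon G(V_j,\mathsf N_j),\qquad
\mathcal F=\kappa K\big(V+1_S(X-V)\big).
$$

We choose $\dot\Theta=-\nu+\Pi\operatorname{Im}V$, where $\Pi$ is the average over the ring. Every solution of this extended system gives a solution of (1).

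For $S=\emptyset$, the linearization at $(\sqrt I,N_0)$ is $\dot u=\mathcal Lu$, where $u=(w,n)$ and

$$
\dot w=\alpha\sqrt I\,n+\kappa(K-1)w-i\sqrt I\,\Pi\operatorname{Im}w,\qquad
\dot n=-\varepsilon\big[(1+2I)n+2(1+2N_0)\sqrt I\operatorname{Re}w\big].\tag{B1}
$$

Let $D$ be the operator $(w,n)\mapsto(w,\varepsilon n)$.

**Norms.** Give site $l$ the weight $\sigma_l=1/(\delta M)$ if $l\in S$ and $\sigma_l=1/M$ otherwise. Then $\sum\sigma_l\le2$. We use the maximum norm and $\|u\|_2^2=\sum\sigma_l|u_l|^2$.

Each matrix $Y$ below comes with a splitting into a site-diagonal *local part* and a *mean-field part*. We set

$$
\|Y\|_*=\max_j|Y^{\rm loc}_j|+\max_{j,l}|Y^{\rm mf}_{jl}|/\sigma_l .
$$

The local part of a product is defined as the product of the local parts. Up to a factor 2, this norm is submultiplicative and bounds the operator norms for $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The matrices $K$ and $\Pi$ have no local part, and $\|K\|_*\le\Lambda$, $\|K1_S\|_*\le\Lambda\delta$.

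**Lemma 2.** *For small $\varepsilon>0$ and real $|\omega|\ge\nu/2$,*

$$
\|e^{t\mathcal L}D^{1/2}\|_*\le Ce^{-\gamma\varepsilon t},\qquad
\|\mathcal L^{-1}D\|_*\le C,\qquad
\|(i\omega-\mathcal L)^{-1}\|_*\le C .
$$

*The last bound also holds at $\varepsilon=0$.*

*Proof.* The nonuniform Fourier modes of $K$ have eigenvalues $\lambda=L^{-1}\sum_{|l|\le R}\cos2lx$, with $\pi/M\le x\le\pi/2$. If $Lx\ge\pi$, then $|\lambda|\le1/(L\sin x)\le1/2$. Otherwise we use $1-\cos2lx\ge8l^2x^2/\pi^2$. In both cases $\lambda$ lies in $\mathcal I=[-1,1-1/(2\Lambda^2)]$.

For $\lambda\in\mathcal I$ and $\varepsilon=0$, the $3\times3$ block of (B1) has the eigenvalues $-\kappa(1-\lambda)$, its conjugate, and a simple zero. The first two are uniformly stable. The zero continues smoothly to

$$
-\varepsilon\Big[1+2I+\frac{2(p-N_0)\beta}{k_R(1-\lambda)}\Big]+O(\varepsilon^2),
$$

with a smooth spectral projection. Since $\beta\ge0$, the exponential of the block and its first two $\lambda$-derivatives are bounded by $Ce^{-\gamma\varepsilon t}$.

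In the uniform mode, $(\operatorname{Re}w,n/\sqrt\varepsilon)$ is an oscillator with frequency of order $\sqrt\varepsilon$ and damping rate $\varepsilon(1+2I)/2$. It drives $\operatorname{Im}w$, which relaxes at the rate $\sqrt I$. This proves the first bound mode by mode. The blocks of $D^{-1}\mathcal L$ are invertible and independent of $\varepsilon$, which gives the second. At $\varepsilon=0$ no block has a nonzero imaginary eigenvalue, which gives the third. The last two symbols also have bounded $\lambda$-derivatives.

It remains to pass from a symbol $\Psi(\lambda)$ to $\|\cdot\|_*$. Write the operator as $\Psi(0)+\Psi'(0)K$ plus a remainder, and take $\Psi(0)$ as its local part. The symbol of the remainder is $O(\lambda^2)$, also in the uniform mode. Since $\sum\lambda^2=\operatorname{tr}K^2=M/L\le\Lambda$, its entries are $O(1/M)$ times the bound on the symbol. ∎

**Reference state.** Let $A_\varepsilon(F,\nu)$ be the mean of $X^c$. We seek a stationary background $(V^*,\mathsf N^*)$ with $\dot\Theta=-\nu^*$ and

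$$
\mathcal F^*=\kappa KV^*+y,\qquad y=\kappa K1_S\big(A_\varepsilon(\mathcal F^*,\nu^*)-V^*\big).
$$

Given a small $y$, the second bound of Lemma 2 and the contraction principle solve the stationary equations, with Lipschitz dependence on $y$ in the maximum norm. The equation for $y$ is then a contraction, since its right side and its Lipschitz constant are $O(\delta)$. The resulting state is within $O(\delta)$ of the in-phase state.

## Appendix C: Proof of Theorem 1

Put $\mu=\delta\varepsilon^{-3/2}\le c$. For each $j\in S$ we use the coordinates of Lemma 1 with parameters $(\mathcal F_j^*,\nu^*)$. Define

$$
u=(w,n)=(V-V^*,\mathsf N-\mathsf N^*),\qquad \xi=\Pi\operatorname{Im}w,\qquad s=1_S\big(X-A_\varepsilon(\mathcal F^*,\nu^*)\big).
$$

The unlocked lasers obey (A2) with

$$
f_j=\Delta_j-i\xi X_j,\qquad \Delta=\kappa K(w+s-1_Sw),\tag{C1}
$$

and the background obeys

$$
\dot u=\mathcal Lu+(\kappa Ks,0)+D\mathcal N(u).
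$$

Here $\mathcal N$ consists of linear terms of size $O(\delta)$ and of quadratic and cubic terms. Thus $\mathcal N(0)=0$ and $\|\partial\mathcal N\|_*\le C(\delta+\|u\|_\infty)$.

**Removing the oscillating source.** For $|\omega|\ge\nu/2$, let $\mathcal R_\omega y$ be the value at $t=0$ of the harmonic solution of $\dot u=\mathcal Lu+(\kappa Ke^{i\omega t}y,0)$. By Lemma 2, $\mathcal R_\omega$ is $K$ followed by a real-linear map bounded in $\|\cdot\|_*$. By the resolvent identity, that map is Lipschitz in $\omega$ and $\varepsilon$. The $n$-component of $\mathcal R_\omega$ carries a factor $\varepsilon$, by (B1). Hence all entries of $D^{-1}\mathcal R_\omega$ are $O(1/M)$.

Expand

$$
s_l=\sum_{r\ne0}s_{lr}e^{ir\varphi_l}+s_l^\perp,\qquad s_l^\perp=X_l-X_l^c(\varphi_l)=O(v_l).
$$

The coefficients decay rapidly in $r$, with $s_{l1}=\rho+O(\varepsilon)$ and $\sum_{r\ne1}|s_{lr}|=O(\varepsilon)$. Subtracting the equation of the cycle from (A1) gives, at each site,

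$$
\dot s^\perp=i\nu^*s^\perp+\alpha(NX-N^cX^c)+f-(\dot\varphi-\Omega)\partial_\varphi X^c
=i\nu s^\perp+\sqrt\varepsilon\,O(v)+O(1)f .
$$

With $\mathbf e_l$ the unit vector at site $l$, define

$$
U=\sum_{l\in S}\sum_{r\neq0}\mathcal R_{r\Omega_l}\big(s_{lr}e^{ir\varphi_l}\mathbf e_l\big)+\mathcal R_\nu s^\perp,\qquad \tilde u=u-U .\tag{C2}
$$

Both $\|U\|_\infty$ and $\|\partial_{\varphi,v}U\|_*$ are $O(\delta)$. By construction the source cancels, and we are left with

$$
\dot{\tilde u}=\mathcal L\tilde u+D\big[\mathcal N(u)+\mathcal K\big],\qquad
\mathcal K_j=\frac1M\sum_{l\in S}\big[\sqrt\varepsilon\,O(v_l)+O(1)f_l\big].\tag{C3}
$$

**Trapping.** Set $v=(\delta/\varepsilon)\hat v$ and $\tilde u=\delta\hat u$. Then $|f_j|\le C\delta(1+\|\hat u\|_\infty)$. On bounded sets of $(\hat v,\hat u)$, the equations take the form

$$
\dot\varphi_j=\Omega_j+O(\delta),\qquad
\dot{\hat v}_j=B_j\hat v_j+\varepsilon\big[O(\mu)+O(1)f_j/\delta\big],\qquad
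\dot{\hat u}=\mathcal L\hat u+\varepsilon D\,O(\mu).\tag{C4}
$$

Take initial data with

$$
\varphi\ \text{arbitrary},\qquad \|\hat v\|_\infty<1,\qquad \|D^{-1/2}\hat u\|_\infty<1 .\tag{C5}
$$

As long as $\|\hat u\|_\infty\le C_1$ and $\|\hat v\|_\infty\le C_2$, variation of constants gives

$$
\|\hat u\|_\infty\le C_0+O(\mu),\qquad \|\hat v\|_\infty\le C_0(1+C_1)+O(\mu),
$$

with $C_0$ independent of $C_1$ and $C_2$. Choose $C_1=C_0+1$, then $C_2=C_0(1+C_1)+1$, and then $c$ small. Neither bound can be reached, so both hold for all $t\ge0$.

It follows that $u=O(\delta)$, $v=O(\sqrt\varepsilon)$, $\Phi=\Theta+O(\delta)$ and

$$
b_j=e^{i\varphi_j}+O(\varepsilon+|v_j|),\qquad \dot\varphi_j=\nu+O(\varepsilon).\tag{C6}
$$

Let $\mathcal U$ be the image of the set (C5), with $\Theta(0)$ arbitrary, under the map to the physical variables. This map is a submersion, so $\mathcal U$ is open. All changes of variables are Lipschitz in the maximum norm, uniformly in $M$ and $R$. This gives the statement about the radius. ∎

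## Appendix D: Proof of Theorem 2

Let $z_j=e^{i\varphi_j}$ on $S$ and $z_j=0$ elsewhere. Write $(x,y)=M^{-1}\sum\bar x_jy_j$ and $q^2=(Kz,Kz)$. The main task is to bound $\langle q^2\rangle$.

### 1. Geometry of the heads

Let $\zeta_h=\sum_{S_h}z_j$. We claim that

$$
|(z,Kz)|\le\frac{q^2}d,\qquad
\max_S|Kz|+\|Kz\|_2+\max_h\frac{|\zeta_h|}L\le Cq,\qquad
\max_J\Big|\frac1L\sum_Jz_j\Big|^3\le Cq^2 .\tag{D1}
$$

The function $y=Kz$ jumps only at the points $l\mp L/2$ with $l\in S$, where it jumps by $\pm z_l/L$. The open arcs of radius $dL/2$ around the $3m$ points $c_h$, $c_h\pm L/2$ are disjoint. For small $c$ we have $1\le\delta M\le dL/20$.

The arc around $c_h$ therefore contains $S_h$ and at least $0.9\,dL$ sites, and $y$ is constant on it. Each arc around $c_h\pm L/2$ contains two plateaus of at least $dL/3$ sites, whose values differ by $\pm\zeta_h/L$. Hence

$$
Mq^2\ge dL\sum_h\Big(0.9|y_{c_h}|^2+\frac{|\zeta_h|^2}{3L^2}\Big)\ge d\sum_h|y_{c_h}||\zeta_h|\ge dM|(z,y)| .
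$$

This proves the first two claims.

For the third, note that $|y_{j+1}-y_j|\le2/L$. Thus $|y_j|\ge\|y\|_\infty/2$ on at least $L\|y\|_\infty/4$ sites, and $\|y\|_\infty^3\le16\Lambda q^2$. Each $L^{-1}\sum_Jz_j$ is a difference of two values of $y$, so the claim follows.

By (3), (6) and (D1),

$$
-\operatorname{Re}(z,Wz)\ge c_1q^2,\qquad c_1=k_R(g_{\min}-\beta/d)>0 .\tag{D2}
$$

### 2. The volume bound

Fix $(\hat v,\hat u)$ at $t=0$ and let $\varphi(0)$ range over its torus. We show that the image of this torus remains a graph over $\varphi$, with bounded slope $H=(H_v,H_u)=\partial(\hat v,\hat u)/\partial\varphi$.

The vector field at a site depends on the variables of that site and on averages such as $\Delta_j$, $\xi$, $U_j$ and $\mathcal K_j$. Differentiation at fixed averages defines the local part of its Jacobian. By (A2) and (C1)–(C3), the derivatives have the following sizes in $\|\cdot\|_*$:

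| | $\partial_\varphi$ | $\partial_{\hat v}$ | $\partial_{\hat u}$ |
|---|---|---|---|
| $\dot\varphi$ | $O(\delta)$ | $O(\delta)$ | $O(\delta)$ |
| $\dot{\hat v}-B\hat v$ | $O(\varepsilon)$ | $O(\varepsilon\mu)$ | $O(\varepsilon)$ |
| $D^{-1}(\dot{\hat u}-\mathcal L\hat u)$ | $O(\varepsilon\mu)$ | $O(\varepsilon\mu)$ | $O(\varepsilon\mu)$ |

Define $H$ by the Riccati equation of the linearized flow, with $H(0)=0$. Put $\mathcal J=\partial_\varphi\dot\varphi+\partial_{(\hat v,\hat u)}\dot\varphi\,H$. The equation reads

$$
\dot H_v=BH_v+O(\varepsilon)+O(\varepsilon\mu)H_v+O(\varepsilon)H_u-H_v\mathcal J,
$$

$$
\dot H_u=\mathcal LH_u+D\big[O(\varepsilon\mu)+O(\varepsilon\mu)H\big]-H_u\mathcal J .
$$

As long as $\|H_u\|_*\le1$ and $\|H_v\|_*\le C_3$, we have $\|\mathcal J\|_*=O(\delta)$. Lemma 2 implies $\|e^{t\mathcal L}\|_*\le C\varepsilon^{-1/2}e^{-\gamma\varepsilon t}$, which controls the term $H_u\mathcal J$. Variation of constants gives $\|H_u\|_*=O(\mu)$ and $\|H_v\|_*\le C+O(\mu)$, with $C$ independent of $C_3$. For $C_3=C+1$ and small $c$, the bounds therefore hold for all time.

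The matrix $Y=\partial\varphi(t)/\partial\varphi(0)$ satisfies $\dot Y=\mathcal JY$, so

$$
\det Y=\exp\int_0^t\operatorname{tr}\mathcal J\,dt'>0 .
$$

The torus map $\varphi(0)\mapsto\varphi(t)$ is homotopic to the identity, so the mean of $\det Y$ over the torus is one. By Markov's inequality, the set where $\det Y>t^2$ has relative measure at most $t^{-2}$. Apply the Borel–Cantelli lemma at integer times and recall that $\operatorname{tr}\mathcal J$ is bounded. We obtain

$$
\langle\operatorname{tr}\mathcal J\rangle\le0\tag{D3}
$$

for almost every $\varphi(0)$. By Fubini's theorem, almost every point of $\mathcal U$ has a lift to (C5) that satisfies (D3). We fix such a solution.

### 3. Size of the fluctuations

Write $[y]=\langle y^2\rangle^{1/2}$, which is a seminorm, and put

$$
\mathsf v=\|v\|_\infty,\qquad \mathsf f=\max_S|\Delta_j|+|\xi|,\qquad Q=[q]+\delta\varepsilon .
$$

On $S$ we have $s=\rho z+O(\varepsilon+\mathsf v)$. By (C2),

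$$
\|U-\mathcal R_\nu(\rho z)\|_\infty\le C\delta(\varepsilon+\mathsf v).\tag{D4}
$$

Together with (C1) and (D1), this gives

$$
\|u\|_2+\mathsf f\le C\big(q+\delta\varepsilon+\delta\mathsf v+\|\tilde u\|_2\big).
$$

Since $\sqrt\varepsilon\,\mathsf v=O(\varepsilon\mu)$, the damping absorbs the nonlinear term in the equation for $v$. Variation of constants in (A2) and (C3), followed by Young's convolution inequality, yields

$$
[\mathsf v]\le\frac C\varepsilon[\mathsf f],\qquad
[\|\tilde u\|_2]\le\frac{C\delta}\varepsilon\big([\|u\|_2]+\sqrt\varepsilon[\mathsf v]+[\mathsf f]\big)\le C\mu\big([\|u\|_2]+[\mathsf f]\big).
$$

Next let $H_j$ be the local part of $(\delta/\varepsilon)H_v$ at site $j$, and let $\mathsf h=\max_j|H_j|$. The unlocked lasers feel the background only through averages. The local part of the Riccati equation is therefore the Riccati equation of (A2) at fixed $\Delta_j$ and $\xi$:

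$$
\dot H_j=\big(B_j+O(\varepsilon\mu)\big)H_j+O(\sqrt\varepsilon\,\mathsf v^2+\mathsf f).
$$

Since $\sqrt\varepsilon\,\mathsf v^2\le C\varepsilon\mu\mathsf v$, it gives $[\mathsf h]\le C[\mathsf f]/\varepsilon$. For small $\mu$, these inequalities combine to

$$
[\mathsf f]+[\|u\|_2]+\varepsilon[\mathsf v]+\varepsilon[\mathsf h]\le CQ,\qquad [\|\tilde u\|_2]\le C\mu Q .\tag{D5}
$$

### 4. The trace

Call a real function $e(t)$ *negligible* if both $\langle e\rangle$ and $\langle-e\rangle$ are at most

$$
C\big\{(\mu+\varepsilon)Q^2+\delta\varepsilon Q+\delta/M\big\}.
$$

We show that $M^{-1}\operatorname{tr}\mathcal J+\operatorname{Re}(z,Wz)$ is negligible.

The mean-field part of $\mathcal J$ has trace $O(\delta)$, because $\|\mathcal J\|_*=O(\delta)$ and $\sum_S\sigma_j\le1$. By (A2), (A3) and (C1), the local part is

$$
\mathcal J_j^{\rm loc}=-\rho^{-1}\operatorname{Re}\big[\bar\alpha\bar z_j(\Delta_j-i\xi A)\big]
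+O\big(\varepsilon\mathsf f+(\varepsilon\mathsf v+\mathsf f)(\mathsf v+\mathsf h)\big).
$$

Sum over $S$ and divide by $M$. By (D5) and the Cauchy–Schwarz inequality, the remainder has absolute mean at most $C\delta(\varepsilon Q+Q^2/\varepsilon)$. So, up to negligible terms,

$$
M^{-1}\operatorname{tr}\mathcal J=-\rho^{-1}\operatorname{Re}\Big\{\bar\alpha\big[\kappa(Kz,\,w+s-1_Sw)-i\xi A\,(z,1)\big]\Big\}.\tag{D6}
$$

Let $w^0$ be the field component of $\mathcal R_\nu(\rho z)$ at $\varepsilon=0$, and let $\xi^0=\Pi\operatorname{Im}w^0$. In (D6) replace $s,w,\xi$ by $\rho z,w^0,\xi^0$ and drop $1_Sw$. By (D1), (D4) and $|(z,1)|\le q$, the change is at most

$$
Cq\big(\delta\varepsilon+\delta\mathsf v+\delta\|u\|_2+\|\tilde u\|_2+\varepsilon q\big),
$$

which is negligible by (D5).

To find $w^0$, let $z$ rotate as $e^{i\nu t}$ and put $\hat z=\Pi z$. The number $\xi^0$ depends only on the uniform mode. It is therefore the time derivative of $\vartheta=\operatorname{Re}(c_2\hat z)$ for a bounded complex constant $c_2$. At $\varepsilon=0$ the harmonic solution has $n=0$. Then $\tilde w=w^0+i\sqrt I\vartheta$ solves $\dot{\tilde w}=\kappa(K-1)\tilde w+\kappa K\rho z$, so

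$$
\tilde w=\rho\,\eta K(1-\eta K)^{-1}z .
$$

We also have $\kappa\sqrt I=-i\nu A$ and $\nu\vartheta+i\xi^0=\nu\,\overline{c_2\hat z}$. After the replacement, the right side of (D6) is thus

$$
-\operatorname{Re}(z,Wz)+\operatorname{Re}(c_3\hat z^2),
$$

with a bounded constant $c_3$.

The last term oscillates. Along the true solution, (C6) and $|\hat z|\le q$ give

$$
\frac{d}{dt}\hat z^2=2i\nu\hat z^2+O(\delta\varepsilon q).
$$

Since $\hat z$ is bounded, $\operatorname{Re}(c_3\hat z^2)$ is negligible as well.

### 5. Conclusion

Combining Step 4 with (D2) and (D3), we get

$$
c_1[q]^2\le C\big\{(\mu+\varepsilon)Q^2+\delta\varepsilon Q+\delta/M\big\}.
$$

Recall that $Q=[q]+\delta\varepsilon$. For small $c$ and large $T_0$ the terms containing $[q]$ can be absorbed on the left, and so

$$
\langle q^2\rangle\le C\big(\delta^2\varepsilon^2+\delta/M\big).
$$

By (D1), this gives (4) and (5) with $z_j$ in place of $b_j$. Finally, $b_j-z_j=O(\varepsilon+\mathsf v)$ by (C6). Since $\delta\le\varepsilon$, (D5) gives

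$$
\langle\mathsf v^2\rangle\le CQ^2/\varepsilon^2\le C\big(\varepsilon^2+1/(\delta M)\big).
$$

Replacing $z_j$ by $b_j$ therefore changes only the constants in (4) and (5). ∎
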